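\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pmatch}{\operatorname{pm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The rate of convergence of transfer-matrix bounds\\ on the dimer constant of $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for even $L$ the $L\times L\times L$ torus has $\exp(\ell_3L^3+O(L\log^2L))$ perfect matchings, where $\ell_3$ is the dimer constant of the cubic lattice. The classical error term is $O(L^2)$. It follows that the transfer-matrix upper bounds of Ciucu (1998) and He (2026) with even width $m$ lie within $O(m^{-2}\log^2m)$ of $\ell_3$. The proof rests on a converse to Csikv\'ari's inequality for $2$-lifts, whose loss we control by reflection positivity. We also give a deterministic algorithm that computes $\ell_3$ to accuracy $\varepsilon$ in time $\exp(\tilde O(\varepsilon^{-2/3}))$, improving on $\exp(\tilde O(\varepsilon^{-1}))$.
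\end{abstract}

\section{Introduction}

Let $\pmatch(G)$ be the number of perfect matchings of a finite graph $G$. Hammersley~\cite{Ham} showed in 1966 that $|B|^{-1}\log\pmatch(B)$ converges when $B$ runs through boxes in $\Z^3$ of even volume whose sides all tend to infinity. The limit $\ell_3$ is the \textbf{dimer constant} of $\Z^3$. No formula for it is known, and tensor-network calculations suggest $\ell_3\approx0.44988452$~\cite{VVV}.

The best upper bounds come from transfer matrices. In 1998, Ciucu~\cite{Ciu} proved that for even $m,n$,
\[
\ell_3\le U^{\mathrm C}_{m,n}:=\frac1{mn}\log\rho(S_{m,n}),
\]
where $S_{m,n}$ is the transfer matrix across an $m\times n$ periodic coordinate layer and $\rho$ is the spectral radius. With it, Lundow~\cite{Lun} reached $0.457547$ in 2001. In 2026, He~\cite{He} obtained analogous bounds $U^{\mathrm H}_{m,n}:=\frac1{mn}\log\rho(T_{m,n})$ from diagonal layers and reached $0.452130$. This was lowered to $0.452010$ in~\cite{Epi}. Csikv\'ari~\cite{Cs16} proved $\ell_3\ge0.441075$.

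These works do not estimate how far a bound of given width is from $\ell_3$. The only estimate we know of comes from cutting a torus open (Lemma~\ref{lem:surface}). It loses a constant for each edge cut, so its error per site is inversely proportional to the width. We gain a further power of the width.

An \textbf{even torus} is a product of cycles $\T=C_{L_1}\times C_{L_2}\times C_{L_3}$ with all $L_i\ge4$ even. Put $N:=L_1L_2L_3$ and $h(\T):=N^{-1}\log\pmatch(\T)$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that every even torus with shortest side $L$ satisfies
\[
0\le h(\T)-\ell_3\le\frac{C\log^2L}{L^2}.
\]
If all three sides equal $L$ and $L$ is large, then also $h(\T)-\ell_3\ge c/L^3$.
\end{theorem}

A single eigenvalue therefore bounds $\ell_3$ from both sides.

\begin{corollary}\label{cor:main}
Let $4\le m\le n$ be even, and let $q=\gcd(m,n)$. Then
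\[
0\le U^{\mathrm C}_{m,n}-\ell_3\le\frac{C\log^2m}{m^2},
\qquad\text{and, if } q\ge4,\qquad
0\le U^{\mathrm H}_{m,n}-\ell_3\le\frac{C\log^2q}{q^2}.
\]
\end{corollary}

Our second result concerns the cost of computing $\ell_3$. With randomness, time polynomial in $1/\varepsilon$ suffices for accuracy $\varepsilon$~\cite{JSV}. The best deterministic bound we know of is $\exp(\tilde O(1/\varepsilon))$, where $\tilde O$ hides logarithms. It follows from the monomer-dimer methods of~\cite{GK,ACH}, and from the recent algorithm of Kudria--Luo--Majid for general permanents~\cite{KLM}.

\begin{theorem}\label{thm:alg}
A deterministic algorithm computes $\ell_3$ to within $\varepsilon$ in time $\exp\big(O(\varepsilon^{-2/3}\log^{4/3}(1/\varepsilon))\big)$.
\end{theorem}

We now explain the proof of Theorem~\ref{thm:main}. Doubling a side of a torus produces a $2$-lift, and Csikv\'ari~\cite{Cs17} showed that this cannot increase $h$. That is the inequality behind He's bounds. Its loss is the probability that no cycle of two superposed matchings winds an odd number of times around the doubled direction. We remove such cycles by breaking each one with a pair of monomers, at a polynomial cost per cycle. This reduces the problem to bounding their \emph{expected number}, which is controlled by the variance of the flux. Reflection positivity shows that fluxes in adjacent mirror-image blocks are negatively correlated, so it is enough to bound the variance along one line. There we use an infrared bound.

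For the passage from a graph to its universal cover, the loss has been bounded in terms of the girth by Dong--Jain~\cite{DJ}. Infrared bounds for dimers are due to Salmhofer--Seiler~\cite{SS} and Taggi~\cite{Tag}; see also~\cite{KTW}.

Theorem~\ref{thm:main} falls short of the expected truth. We believe that the correct exponent is $3$, and Section~\ref{sec:numerics} states a precise conjecture that we have not proved. Our constant $C$ is also too large to improve the numerical bounds above.

\section{A converse to the $2$-lift inequality}\label{sec:lift}

For a matching $M$ of a graph $G$, let $u(M)$ be the number of unmatched vertices, or \textbf{monomers}. For $z>0$, let
\[
Z_z(G):=\sum_Mz^{u(M)},
\]
and let $M,M'$ be independent matchings, each drawn with probability $z^{u(M)}/Z_z(G)$. The components of the symmetric difference $M\triangle M'$ are alternating paths and cycles. Exchanging $M$ and $M'$ on one component preserves $u(M)+u(M')$, and hence the probability of the pair. We call this operation a \textbf{swap}.

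Fix an even torus $\T$, and let $\T'$ be obtained by doubling $L_3$. A cycle of $\T$ is \textbf{odd} if its winding number in the third direction is odd. Let $\nu(z)$ be the expected number of odd cycles in $M\triangle M'$. This section proves the following.

\begin{proposition}\label{prop:converse}
For $0<z\le1$,
\[
\pmatch(\T')\le\pmatch(\T)^2\le2\,z^{-4\nu(z)}e^{4zN}\pmatch(\T').
\]
\end{proposition}

We first record some known facts, with their short proofs. Let $q_x:=(-1)^{x_1+x_2+x_3}$. For a vertex set $A$, put $a(A):=Z_z(\T-A)/Z_z(\T)$. By transitivity, $R:=a(\{x\})$ does not depend on $x$. Define
\[
g(x,y):=\sum_{P:x\to y}a(P)^2,
\]
where the sum is over self-avoiding paths, identified with their vertex sets inside $a(\cdot)$. In particular, $g(x,x)=R^2$.

\begin{lemma}[Heilmann--Lieb~\cite{HL}, Csikv\'ari~\cite{Cs16}]\label{lem:HL}
For every even torus and every $z>0$:
\begin{enumerate}
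\item[(a)] $a(\{x,y\})-R^2=-q_xq_y\,g(x,y)$ for $x\ne y$;
\item[(b)] $\sum_yg(x,y)=R/z$;
\item[(c)] $R\le1$, and $\pmatch(\T)\le Z_z(\T)\le e^{zN}\pmatch(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compare pairs of matchings of $(\T-x-y,\T)$ with pairs of matchings of $(\T-x,\T-y)$. If the alternating path starting at $y$ does not end at $x$, swapping on it gives a weight-preserving bijection between the two kinds of pair. In the remaining pairs, a path $P$ joins $x$ to $y$. Its length is odd for the first kind and even for the second. Off $P$ there are two arbitrary matchings of $\T-P$, of total weight $Z_z(\T-P)^2$.

(b) In a pair of matchings of $(\T-x,\T)$, the alternating path $P$ from $x$, possibly trivial, ends at a monomer of one of them. Hence $Z_z(\T-x)Z_z(\T)=z\sum_PZ_z(\T-P)^2$.

(c) For an edge $xy$, part (a) gives $R^2\le a(\{x,y\})=\Pr(xy\in M)\le1$. Now integrate $\frac{d}{dz}\log Z_z(\T)=NR$ from $0$ to $z$.
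\end{proof}

\begin{lemma}[Csikv\'ari~\cite{Cs17}]\label{lem:lift}
For all $z\ge0$, $Z_z(\T')=\sum z^{u(M)+u(M')}$, summed over the pairs of matchings of $\T$ for which $M\triangle M'$ has no odd cycle. Here $Z_0=\pmatch$.
\end{lemma}

\begin{proof}
A pair $(M,M')$ and a matching of $\T'$ each project to a multigraph on $\T$ of maximum degree at most two. In both cases the projection determines the weight, and preimages can be counted component by component. A doubled edge has one preimage of each kind, and a nontrivial path has two. A cycle has even length, so it has two preimages among pairs. In $\T'$, the lift of one of its edges determines the lift of the next. These choices close up exactly when the cycle is not odd, giving two preimages in that case and none otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The first inequality is Lemma~\ref{lem:lift} at $z=0$. For the second, write $\nu=\nu(z)$. By Markov's inequality, the pairs with at most $2\nu$ odd cycles have total weight at least $Z_z(\T)^2/2$.

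Given such a pair, delete one edge of $M$ from each odd cycle, according to a fixed rule. The resulting pair $(\widetilde M,M')$ has no odd cycle and at most $4\nu$ additional monomers. Since $z\le1$,
\[
z^{u(M)+u(M')}\le z^{-4\nu}z^{u(\widetilde M)+u(M')}.
\]
Each deleted edge joins the two ends of a path component of $\widetilde M\triangle M'$, and these ends are monomers of $\widetilde M$. So $M$ can be recovered from $(\widetilde M,M')$ and a subset of the monomers of $\widetilde M$. Thus $(\widetilde M,M')$ has at most $2^{u(\widetilde M)}$ preimages. By Lemma~\ref{lem:lift},
\[
\tfrac12Z_z(\T)^2\le z^{-4\nu}Z_{2z}(\T').
\]
Apply Lemma~\ref{lem:HL}(c) on both sides, noting that $\T'$ has $2N$ vertices.
\end{proof}

\section{Counting odd cycles}\label{sec:flux}

Throughout this section, $L:=L_3$ is a shortest side of $\T$, and $z:=L^{-2}$. Implied constants are absolute.

\begin{proposition}\label{prop:count}
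$\nu(z)=O(NL^{-2}\log L)$.
\end{proposition}

For $(s,t)\in C_{L_1}\times C_{L_2}$, let $e_{s,t,r}$ be the edge joining $(s,t,r)$ to $(s,t,r+1)$. Define the \textbf{flux} along a line, and the total flux, by
\[
W_{s,t}(M):=\sum_r(-1)^r\,\mathbf 1\{e_{s,t,r}\in M\},\qquad
J(M):=\sum_{s,t}(-1)^{s+t}W_{s,t}(M).
\]
Both have mean zero, since a unit translation in the third direction changes their signs.

\subsection{Reduction to a single line}

\begin{lemma}\label{lem:winding}
$\nu(z)\le2L^{-2}\,\E J^2$.
\end{lemma}

\begin{proof}
Orient the edges of $M$ from even to odd vertices, and those of $M'$ from odd to even vertices. This orients each component $\gamma$ of $M\triangle M'$ consistently, and
\[
J(M)-J(M')=\sum_\gamma\delta(\gamma),
\]
where $\delta(\gamma)$ is the number of upward steps of $\gamma$ minus the number of downward steps. A swap on $\gamma$ changes the sign of $\delta(\gamma)$ and of no other term. The cross terms therefore have mean zero, and $2\E J^2=\E\sum_\gamma\delta(\gamma)^2$. An odd cycle has $|\delta(\gamma)|\ge L$.
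\end{proof}

\begin{lemma}\label{lem:line}
$\E J^2=O(L_1L_2\,\E W_{0,0}^2)$.
\end{lemma}

\begin{proof}
For intervals $I,I'$ of lengths $n,n'$, let $J_{I,I'}$ be the part of $J$ with $(s,t)\in I\times I'$. The second moment $V(n,n'):=\E J_{I,I'}^2$ depends only on the lengths.

Let $\theta$ be the reflection $s\mapsto1-s$. It exchanges the half $1\le s\le L_1/2$ with its complement and fixes each edge between them. Condition on the dimers between the two halves. The halves are then independent, and their laws are mirror images of each other. Hence $\E[F(M)F(\theta M)]\ge0$ for every real function $F$ of the dimers inside one half.

Take $F=J_{I,I'}$ with $I=\{1,\dots,n\}$ and $n\le L_1/2$. Since $\theta$ changes the parity of $s$, we have $F(\theta M)=-J_{\theta I,I'}(M)$. Thus $\E[J_{I,I'}J_{\theta I,I'}]\le0$, and so
\[
V(2n,n')\le2V(n,n').
\]
The same holds in the second direction. Therefore $V(2^i,2^j)\le2^{i+j}V(1,1)$ whenever $2^i\le L_1$ and $2^j\le L_2$. Split the two cycles into intervals according to the binary expansions of $L_1$ and $L_2$. The triangle inequality gives
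\[
\sqrt{V(L_1,L_2)}\le\sum_{2^i\le L_1}\sum_{2^j\le L_2}2^{(i+j)/2}\sqrt{V(1,1)}=O\Big(\sqrt{L_1L_2V(1,1)}\Big).\qedhere
\]
\end{proof}

\subsection{The variance along a line}

\begin{lemma}\label{lem:cov}
For vertex-disjoint edges $e,f$,
\[
\big|\Cov(\mathbf 1\{e\in M\},\mathbf 1\{f\in M\})\big|\le2\sum_{x\in e}\sum_{y\in f}g(x,y).
\]
\end{lemma}

\begin{proof}
Put $X_e:=\mathbf 1\{e\in M\}-\mathbf 1\{e\in M'\}$. The covariance equals $\frac12\E[X_eX_f]$. By swapping, only pairs in which $e$ and $f$ lie in the same component of $M\triangle M'$ contribute. In such a pair, some path $P=(v_0,\dots,v_k)$ with first edge $e$ and last edge $f$ alternates between $M$ and $M'$.

The odd-numbered and even-numbered edges of $P$ cover two subpaths $P'$ and $P''$:
\[
(P',P'')=
\begin{cases}
(v_0\cdots v_k,\ v_1\cdots v_{k-1})&\text{if $k$ is odd},\\
(v_0\cdots v_{k-1},\ v_1\cdots v_k)&\text{if $k$ is even}.
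\end{cases}
\]
So $P$ alternates with probability $2a(P')a(P'')\le a(P')^2+a(P'')^2$.

Fix one of the four choices of $(v_0,v_k)$. This fixes the parity of $k$. The maps $P\mapsto P'$ and $P\mapsto P''$ are then injective, and their images consist of paths joining two different fixed pairs in $e\times f$. Summing over $P$ gives at most $\sum_{x\in e,y\in f}g(x,y)$ for each of the four choices.
\end{proof}

For $k\in\prod_i(2\pi/L_i)\Z$ with $|k_i|\le\pi$, taken modulo $2\pi$, let
\[
\hat g(k):=\sum_xg(0,x)\cos(k\cdot x),\qquad \epsilon(k):=\sum_{i=1}^3(2-2\cos k_i).
\]
We need the following infrared bound, of the type proved in~\cite{SS}. A proof in our normalization is given in Appendix~\ref{app:IR}.

\begin{lemma}\label{lem:IR}
$\hat g(k)\le1/\epsilon(k)$ for $k\ne0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Since $g\ge0$, Lemma~\ref{lem:HL} gives $\hat g(k)\le1/z$. Together with Lemma~\ref{lem:IR}, this yields $\hat g(k)\le2/(z+\epsilon(k))$ for all $k$. By Fourier inversion,
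\[
\Sigma:=\sum_rg\big(0,(0,0,r)\big)=\frac1{L_1L_2}\sum_{k:\,k_3=0}\hat g(k)
\le\frac1{L_1L_2}\sum_{k:\,k_3=0}\frac{2}{L^{-2}+4\pi^{-2}|k|^2}.
\]
The mesh of the last sum is at most $2\pi/L$ in both directions, so the summand varies by a bounded factor on each cell. Comparison with $\int_{[-\pi,\pi]^2}(L^{-2}+|k|^2)^{-1}dk$ gives $\Sigma=O(\log L)$.

Each edge of a line meets three edges of that line, counting itself. For these we bound the covariance by $1$, and for the others we use Lemma~\ref{lem:cov}. We obtain
\[
\E W_{0,0}^2\le L(3+8\Sigma)=O(L\log L).
\]
Lemma~\ref{lem:line} gives $\E J^2=O(N\log L)$, and Lemma~\ref{lem:winding} finishes the proof.
\end{proof}

\section{Proof of the main theorem}

To identify the limit along tori with $\ell_3$, we use the classical surface-order estimate, which is in the spirit of~\cite{Ham}.

\begin{lemma}\label{lem:surface}
Every even torus satisfies $\ell_3\le h(\T)\le\ell_3+(L_1^{-1}+L_2^{-1}+L_3^{-1})\log2$.
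\end{lemma}

\begin{proof}
Repeatedly doubling all sides does not increase $h$, by Lemma~\ref{lem:lift}, and each torus contains a spanning box. This gives the first inequality.

For the second, cut $\T$ open into a box $B$, and fix the set of cut dimers that has the most completions. It has $A\ge\pmatch(\T)\,2^{-N\sum_i1/L_i}$ completions. Regard each cut dimer as protruding from two opposite faces of $B$. Assemble $(2j)^3$ copies of $B$ so that adjacent copies are mirror images. The protruding dimers then fit together, except on the outer faces.

Add a shell of thickness $\max_iL_i$. Slice the part above each face into rectangles of width $2L_i$, for a direction $i$ parallel to the face, each lying above a mirrored pair of copies. In each rectangle, the protruding dimers occupy a symmetric subset of the first row. The first $L_i$ rows split into nested U-shaped paths with both ends in the first row. Each path has an even number of vertices and loses both ends or neither, so it can be matched. The remaining rows, and the edge and corner pieces of the shell, are boxes with an even side.

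The enlarged box therefore has at least $A^{(2j)^3}$ perfect matchings. Letting $j\to\infty$ gives $\ell_3\ge N^{-1}\log A$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Relabel so that $L_3=L$, and take $z=L^{-2}$. By Propositions~\ref{prop:converse} and~\ref{prop:count},
\[
0\le h(\T)-h(\T')\le\frac{\log2+8\nu(z)\log L+4NL^{-2}}{2N}=O\Big(\frac{\log^2L}{L^2}\Big).
\]
Now keep doubling a shortest side. For each $j\ge0$, the shortest side lies in $[2^jL,2^{j+1}L)$ during at most three steps. The decrements of $h$ therefore sum to $O(L^{-2}\log^2L)$. Along this sequence $h$ tends to $\ell_3$, by Lemma~\ref{lem:surface}.
\end{proof}

For the lower bound we use Taggi's theorem~\cite{Tag}: there is $c_0>0$ such that, on the cubic torus of large even side $L$,
\begin{equation}\label{eq:taggi}
\frac1{L^3}\sum_{y\text{ odd}}\frac{\pmatch(\T-0-y)}{\pmatch(\T)}\ge c_0.
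\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $X=C_L\times C_L$. For $A,B\subseteq X$, Ciucu's matrix $S=S_{L,L}$ has entry $\pmatch(X-A-B)$ if $A\cap B=\emptyset$, and $0$ otherwise. It is symmetric, and it commutes with the projections $\Pi_0,\Pi_1$ onto sets of even and odd size. Put $Y_i:=\tr(\Pi_iS^L)$. Then $Y_0+Y_1=\pmatch(\T)$, and $Y_i$ counts the perfect matchings in which the number of dimers crossing a fixed plane has parity $i$. Let $\mu:=\min(Y_0,Y_1)/\pmatch(\T)$.

For $x\in X$, let $Q_x$ have entry $1$ at $(A,A\cup\{x\})$ for each $A\not\ni x$, and $0$ elsewhere. It has norm $1$ and changes parity. For $y=(x,r)$ with $0\le r<L$,
\[
\pmatch(\T-0-y)=\tr(Q_0S^rQ_xS^{L-r})\le Y_0^{r/L}Y_1^{1-r/L}+Y_1^{r/L}Y_0^{1-r/L}.
\]
The inequality is H\"older's inequality for Schatten norms, using that $L$ is even. The right side is at most $2\mu^{\min(r,L-r)/L}\pmatch(\T)$. Averaging over $y$ and using~\eqref{eq:taggi} shows that $\mu$ is bounded below by a positive constant for large $L$.

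Two independent uniform perfect matchings have different crossing parities with probability $2\mu(1-\mu)\ge\mu$, and they then form an odd cycle. By Lemma~\ref{lem:lift}, $\pmatch(\T')\le(1-\mu)\pmatch(\T)^2$. Hence
\[
h(\T)-\ell_3\ge h(\T)-h(\T')\ge\frac{\mu}{2L^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The inequalities on the left are those of~\cite{Ciu,He}. Since $S_{m,n}$ is symmetric and $n$ is even,
\[
\rho(S_{m,n})^n\le\tr S_{m,n}^n=\pmatch(C_m\times C_n\times C_n),
\]
and Theorem~\ref{thm:main} gives the first claim.

For the second, we use three facts from~\cite[Section~2]{He}. For even $l\ge4$, the graph
\[
\T_l:=\Z^3/\langle m(\mathbf e_1-\mathbf e_3),\,n(\mathbf e_2-\mathbf e_3),\,l\mathbf e_3\rangle
\]
has $\tr T_{m,n}^l$ perfect matchings, and $\pmatch(\T_{2l})\le\pmatch(\T_l)^2$. Moreover, $T_{m,n}$ is nonnegative, with a positive entry from each state to its complement.

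By the last fact, $T_{m,n}^2$ has positive diagonal, so $(\tr T_{m,n}^l)^{1/l}\to\rho(T_{m,n})$ along even $l$. Since $q$ divides $m$ and $n$, the graph $\T_q$ is the even torus $C_m\times C_n\times C_q$. Taking $l=2^pq$ with $p\to\infty$ gives $U^{\mathrm H}_{m,n}\le h(\T_q)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Computational reductions}

We now prove Theorem~\ref{thm:alg}. As in~\cite{ACH}, the free energy is recovered from the numbers $m_j(\T)$ of matchings with $j$ edges. The saving comes from computing these numbers quickly. We use the shifting method of Hochbaum--Maass~\cite{HM}; a related idea was used by Zbarsky~\cite{Zba} to count self-avoiding walks.

\begin{lemma}\label{lem:alg}
Let $k$ be large, let $L\in[k,2k)$ be a power of two, and let $\T$ be the cubic torus of side $L$. Then $m_0(\T),\dots,m_k(\T)$ can be computed in time $\exp(O((k\log k)^{2/3}))$.
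\end{lemma}

\begin{proof}
Let $D$ be the least power of two with $D^3\ge k\log k$, so that $D$ divides $L$. Give the edge from $x$ to $x+\mathbf e_i$ the class $x_i\bmod D$. Let $n_b(M)$ be the number of edges of $M$ in class $b$. It suffices to compute
\[
F(t_0,\dots,t_{D-1}):=\sum_{|M|\le k}\prod_bt_b^{n_b(M)},
\]
which has at most $(k+1)^D$ monomials. Let $F_b$ be the part of $F$ whose degree in $t_b$ is at most $k/D$. Every monomial of $F$ occurs in some $F_b$, with the same coefficient. So it suffices to compute each $F_b$.

Enumerate the possible sets of edges of $M$ in class $b$; there are at most $(3N+1)^{k/D}$ of them. Deleting all edges of class $b$ splits $\T$ into cubes of side $D$. Remove from each cube the vertices already matched. The generating polynomial of its matchings is computed by a site-by-site transfer matrix with $2^{O(D^2)}$ states. Multiply these polynomials, always discarding terms of total degree above $k$.

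All coefficients have $O(N)$ bits, and $N<8k^3$. The logarithm of the running time is
\[
O\big((k/D)\log k+D^2+D\log k\big)=O\big((k\log k)^{2/3}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume that $\varepsilon$ is small and rational. Put
\[
r:=1-\frac\varepsilon{10},\qquad z:=(1-r)\sqrt{5/r},\qquad k:=\Big\lceil\frac{10}\varepsilon\log\frac{40}{\varepsilon^2}\Big\rceil,
\]
and take $\T$ as in Lemma~\ref{lem:alg}. We have $z\le\varepsilon/4$ and $3(\log2)/L\le\varepsilon/4$. By Lemmas~\ref{lem:HL}(c) and~\ref{lem:surface}, $N^{-1}\log Z_z(\T)$ is within $\varepsilon/2$ of $\ell_3$.

The Heilmann--Lieb theorem~\cite{HL} for graphs of maximum degree six gives $Z_z(\T)=\prod_{i=1}^{N/2}(z^2+\gamma_i)$ with $\gamma_i\in[0,20]$. The $j$th elementary symmetric function of the $\gamma_i$ is $m_j(\T)$. Write $\gamma_i=10(1-\cos\vartheta_i)$. Then $z^2+\gamma_i=(5/r)(1-2r\cos\vartheta_i+r^2)$, so
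\[
\frac1N\log Z_z(\T)=\frac12\log\frac5r-\sum_{j\ge1}\frac{r^j}j\cdot\frac2N\sum_i\cos j\vartheta_i.
\]
The terms with $j>k$ contribute at most $r^k/(1-r)\le\varepsilon/4$. For $j\le k$, $\cos j\vartheta_i$ is a polynomial of degree $j$ in $\gamma_i$ with rational coefficients. Newton's identities therefore give these terms exactly, in polynomial time, from $m_1(\T),\dots,m_k(\T)$. Evaluate $\frac12\log(5/r)$ to within $\varepsilon/4$. Lemma~\ref{lem:alg} gives the stated running time.
\end{proof}

\section{Comparison with numerical results}\label{sec:numerics}

Nothing in this section is proved. At large scales the model is expected to behave like a massless free field~\cite{HKMS}. Making such a field periodic under a lattice $\Lambda$ raises its logarithmic partition function per unit volume by
\[
\frac12\sum_{v\in\Lambda\setminus\{0\}}\int_0^\infty\frac{e^{-|v|^2/4t}}{(4\pi t)^{3/2}}\,\frac{dt}t=\frac1{4\pi}\sum_{v\in\Lambda\setminus\{0\}}|v|^{-3}.
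\]
For diagonal layers this suggests a formula with no free parameter.

\begin{conjecture}\label{conj}
As $m,n\to\infty$ with bounded ratio,
\[
U^{\mathrm H}_{m,n}-\ell_3\sim\kappa_{m,n}:=\frac1{4\pi}\sum_{(i,j)\ne(0,0)}\big[2(i^2m^2+ijmn+j^2n^2)\big]^{-3/2}.
\]
\end{conjecture}

Table~\ref{tab} compares $\kappa_{m,n}$ with the computed bounds. It omits odd $mn$, where the flux through a layer cannot vanish and a further correction is expected.

The conjecture would explain He's observation that nearly square layers give the best bounds. For $m=n$ the period lattice is hexagonal, and that shape minimizes the sum among lattices of given covolume. It would also mean that accuracy $\varepsilon$ requires $\exp(\Theta(\varepsilon^{-2/3}))$ transfer states. Theorem~\ref{thm:alg} attains this exponent unconditionally.

The missing power of $L$ in Theorem~\ref{thm:main} is lost in Lemma~\ref{lem:winding}. That lemma charges a cycle of winding number $w$ as if it were $w^2$ cycles, whereas the flux is presumably carried by a few very long cycles.

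\begin{table}[t]
\centering\small
\begin{tabular}{lccccccccc}
\toprule
$(m,n)$&$(2,2)$&$(3,2)$&$(4,2)$&$(5,2)$&$(6,2)$&$(4,3)$&$(6,3)$&$(4,4)$&$(5,4)$\\
\midrule
Observed&3659&2152&1609&1352&1213&750&473&479&348\\
$\kappa_{m,n}$&3881&2217&1617&1339&1188&764&479&485&352\\
\bottomrule
\end{tabular}
\caption{The bounds of~\cite{He} minus the estimate of~\cite{VVV}, and the conjectured error, in units of $10^{-5}$.}
\label{tab}
\end{table}

\appendix
\section{Proof of Lemma~\ref{lem:IR}}\label{app:IR}

We follow the Gaussian domination method of~\cite{FILS,SS}. Work in the commutative algebra over $\mathbb C$ generated by $s_x$, $x\in\T$, with $s_x^2=0$. Write $\langle F\rangle$ for the coefficient of $\prod_xs_x$ in $F$. With weight $z_x$ for a monomer at $x$, the partition function is
\[
Z\big((z_x)_x\big)=\Big\langle\exp\Big(\sum_xz_xs_x+\sum_{xy\in E(\T)}s_xs_y\Big)\Big\rangle.
\]
For $\varphi:\T\to\mathbb R$, put $b_x:=s_x+iq_x\varphi_x$ and $(\mathcal L\varphi)_x:=\sum_{y\sim x}(\varphi_x-\varphi_y)$. Since $q_y=-q_x$ on every edge,
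\begin{equation}\label{eq:Xi}
\Xi(\varphi):=\Big\langle\exp\Big(z\sum_xs_x+\tfrac12\sum_{xy\in E(\T)}(b_x+b_y)^2\Big)\Big\rangle
=e^{-(\varphi,\mathcal L\varphi)/2}\,Z(z+iq\mathcal L\varphi).
\end{equation}

Let $\theta$ be a reflection between two coordinate layers, with halves $V_+$ and $V_-$. For each crossing edge $\{x,\theta x\}$ with $x\in V_+$, expand $\exp(b_xb_{\theta x})$ as a power series. The reflection reverses $q$, so the factor from $V_-$ is the complex conjugate of the factor from $V_+$, evaluated at $\varphi\circ\theta$. Hence
\[
\Xi(\varphi)=\sum_{\mathbf n}\alpha_{\mathbf n}(\varphi|_{V_+})\,\overline{\alpha_{\mathbf n}\big((\varphi\circ\theta)|_{V_+}\big)}
\]
for suitable functions $\alpha_{\mathbf n}$, where $\mathbf n$ lists the powers on the crossing edges. By Cauchy--Schwarz,
\[
|\Xi(\varphi)|^2\le\Xi(\varphi^+)\,\Xi(\varphi^-),
\]
where $\varphi^\pm$ is the $\theta$-invariant function that agrees with $\varphi$ on $V_\pm$.

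By~\eqref{eq:Xi}, $|\Xi|$ depends only on the gradient of $\varphi$ and tends to zero as the gradient grows. So it attains its maximum. Choose a maximizer with the fewest edges on which $\varphi$ is not constant. If such an edge exists, reflect through it. Then $\varphi^+$ and $\varphi^-$ are both maximizers, and one of them has fewer such edges, a contradiction. Thus $|\Xi(\varphi)|\le\Xi(0)$. Applied to $t\varphi$, this says
\[
\log|Z(z+itq\mathcal L\varphi)|\le\log Z_z(\T)+\tfrac{t^2}2(\varphi,\mathcal L\varphi)\qquad(t\in\mathbb R).
\]
By Lemma~\ref{lem:HL}(a) and $g(x,x)=R^2$, we have $\partial_{z_x}\partial_{z_y}\log Z=-q_xq_y\,g(x,y)$ at $z_x\equiv z$, for all $x$ and $y$. Comparing the terms of order $t^2$ gives
\[
(\mathcal L\varphi,\,g\,\mathcal L\varphi)\le(\varphi,\mathcal L\varphi).
\]
The choice $\varphi_x=\cos(k\cdot x)$ yields $\epsilon(k)^2\hat g(k)\le\epsilon(k)$, which is the claim.\qed

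\end{document}
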